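\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\CA{\mathcal A}
\def\CC{\mathcal C}
\def\CE{\mathcal E}
\def\CL{\mathcal L}
\def\tB{\widetilde B}
\def\Aut{\operatorname{Aut}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Map{\operatorname{Map}}
\def\Isom{\operatorname{Isom}}
\def\lk{\operatorname{lk}}
\def\hd{\operatorname{hd}}
\def\supp{\operatorname{supp}}
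\def\ad{\mathrm{ad}}
\numberwithin{equation}{section}

\title{Homotopy rigidity of twisted toric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Twisted toric manifolds are classified by their characteristic bundles up to structure preserving homeomorphisms. We prove that over compact hyperbolic bases with right-angled corners, of any dimension at least three, the homotopy type of the underlying manifold already determines the base, the monodromy, and the characteristic bundle. In particular, homotopy equivalent twisted toric manifolds over such bases are diffeomorphic. The homotopy classification is also proved over all acylindrical bases with a corner point.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Twisted toric manifolds were introduced by Yoshida \cite{Y1}. They are built like symplectic toric manifolds, except that the Delzant polytope is replaced by an $n$-dimensional manifold with corners $B$, and the torus by the torus bundle of a principal $SL_n(\Z)$-bundle $P$ on $B$. His classification theorem says that for fixed $B$ and $P$ they correspond one-to-one to their characteristic bundles modulo $\Aut(P)$. It was extended to local torus actions without a section in \cite{Y2}, and smooth versions for global actions are due to Wiemeler \cite{W} and Karshon--Kuroki \cite{KK}. These theorems, like the rigidity theorem of \cite{MP}, compare two manifolds by maps which are assumed to respect the torus actions.

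Much less is known when the structure is forgotten. One manifold can carry infinitely many twisted toric structures, and even for quasitoric manifolds the cohomology ring does not determine the homotopy type \cite{FGIL}. The closest positive result is due to Buchstaber, Erokhovets, Masuda, Panov, and Park \cite{BEMPP}. They recover the polytope and the characteristic function from the cohomology ring when $B$ is a compact right-angled polytope in $\HH^3$. Fan, Ma, and Wang \cite{FMW} extend this to topological toric manifolds whose underlying sphere is flag and satisfies their separable circuit condition. In both results the manifolds are simply connected, all faces of the base are contractible, and $P$ is trivial.

In this paper we prove a rigidity theorem which allows infinite fundamental groups, faces with topology, and arbitrary $P$. \emph{If $n\ge3$ and $X$, $X'$ are twisted toric manifolds over compact hyperbolic manifolds with right-angled corners, then $X$ and $X'$ are homotopy equivalent if and only if their twisted toric structures are isomorphic by a diffeomorphism which covers an isometry of the bases} (Theorem \ref{hyp}). So over these bases Yoshida's invariant classifies the manifolds themselves. The statement is false for $n=2$. When there is a corner point, the homotopy classification holds under a topological condition weaker than hyperbolicity, which we call acylindricity (Theorem \ref{main}).

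The proof uses homotopy groups in place of the cohomology ring. The rational higher homotopy groups of $X$ form an ideal of finite codimension in a graded Lie algebra $\g$ with one generator for each facet of the universal cover of $B$. We recover $\g$ from this ideal and the action of $\pi_1(B)$. The obstruction to doing so vanishes by Poincar\'e duality on the faces of $B$.

Section 2 recalls the classification of \cite{Y1} and introduces the bases which we consider. Section 3 describes the homotopy groups. Section 4 contains the vanishing theorem, and Section 5 the classification theorems. An algebraic lemma and a smoothness statement are proved in the appendices.

Bases are compact, connected, and oriented, but maps and lattice isomorphisms need not preserve orientations. A \emph{corner point} is a point of the zero-dimensional stratum.

\section{Twisted toric manifolds and their bases}
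\subsection{Characteristic bundles}
Put $\Lambda=\Z^n$ and $T=\R^n/\Lambda$. Let $T_P$ and $\Lambda_P$ be the bundles on $B$ associated with $P$. A \emph{twisted toric manifold} \cite[Definition 4.1]{Y1} is a smooth $2n$-dimensional manifold $X$ with a factorization $T_P\xrightarrow{\nu}X\xrightarrow{\mu}B$ of the projection. In suitable charts of $B$ and $X$ and trivializations of $P$, these maps are required to be
\[
\nu(\xi,\theta)=\bigl(\sqrt{\xi_i}\,e^{2\pi\sqrt{-1}\theta_i}\bigr)_i,\qquad \mu(z)=(|z_i|^2)_i .
\]
Over the codimension one stratum, $\nu$ collapses a circle subgroup in each fiber. The lattices of these circles form a rank one sub-bundle $\CL$ of $\Lambda_P$ on this stratum, the \emph{characteristic bundle}. It is \emph{primitive}: near a point of codimension $k$, its $k$ branches span a direct summand of rank $k$.

\begin{thm}[{\cite[Theorem 5.8]{Y1}}]\label{yoshida}
Suppose that $B$ has an atlas whose transition maps, near each boundary hypersurface, preserve the coordinate which defines that hypersurface. Then $X\mapsto\CL$ is a bijection from the twisted toric manifolds associated with $P$, up to homeomorphisms induced by $\Aut(P)$, to the primitive rank one sub-bundles, up to $\Aut(P)$.
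\end{thm}

Let $h:B'\to B$ be a diffeomorphism. An \emph{isomorphism of twisted toric structures over $h$} is an isomorphism $\Lambda_{P'}\to\Lambda_P$ which covers $h$ and sends $\CL'$ to $\CL$. It induces a diffeomorphism $X'\to X$ compatible with the maps $\nu$ and $\mu$; see Appendix B.

\subsection{Acylindrical bases and examples}
Let $\tB$ be the universal cover of $B$ and $\Gamma=\pi_1(B)$ its deck group. A \emph{facet} of $\tB$ is the closure of a component of its codimension one stratum. We denote the facets by $F_v$, $v\in V$. For $\sigma\subset V$ put $F_\sigma=\bigcap_{v\in\sigma}F_v$, so that $F_\emptyset=\tB$. The sets $\sigma$ with $F_\sigma\ne\emptyset$ form a simplicial complex $K$, which need not be locally finite or connected.

We write $N[v]$ for the set consisting of $v$ and the vertices adjacent to it. For $S\subset V$, let $\lk S$ be the full subcomplex on the vertices outside $S$ which are adjacent to every vertex of $S$. We use the same symbol for its vertex set. Let $\Gamma_S$ be the setwise stabilizer of $S$.

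\begin{defn}
$B$ is \emph{totally aspherical} if
\begin{enumerate}
\item each point of codimension $k$ in $\tB$ lies on exactly $k$ facets,
\item $F_\sigma$ is contractible for each $\sigma\in K$, including $\sigma=\emptyset$,
\item $K$ is flag, that is, pairwise adjacent vertices span a simplex.
\end{enumerate}
\end{defn}
These are Davis's conditions for the space obtained by reflecting $\tB$ in its facets to be contractible \cite{Da}. They imply that $\Gamma$ is torsion free.

\begin{lem}\label{cone}
Let $B$ be totally aspherical. Then $\lk\sigma$ is not contractible for any $\sigma\in K$. Consequently,
\begin{enumerate}
\item $K$ is not a cone,
\item each vertex is the intersection of the maximal simplices containing it,
\item if $B$ has a corner point, then for each $v\in V$ some simplex with $n$ vertices does not contain $v$.
\end{enumerate}
\end{lem}
\begin{proof}
By the nerve theorem, $\partial F_\sigma\simeq\lk\sigma$. If this were contractible, then the inclusion of the boundary into the compact manifold $F_\sigma/\Gamma_\sigma$ would be a homotopy equivalence. This contradicts the existence of the mod $2$ fundamental class. For (1) and (2), take $\sigma$ to be empty or a vertex. For (3), if $v$ lies in a simplex $\tau$ with $n$ vertices, then $\lk(\tau\setminus v)$ has a vertex other than $v$.
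\end{proof}

A finite set $S\subset V$ is \emph{indecomposable} if $|S|\ge2$ and $S$ has no partition into two nonempty sets such that every vertex of one is adjacent to every vertex of the other. Let $\hd$ denote the rational homological dimension of a group. As usual, $\widetilde H_{-1}(\emptyset;\Q)=\Q$.

\begin{defn}\label{acyl}
A totally aspherical $B$ of dimension $n\ge3$ is \emph{acylindrical} if
\begin{enumerate}
\item no vertex link of $K$ is a suspension, that is, the join of two non-adjacent vertices with a possibly empty complex,
\item for every indecomposable $S$, we have $\widetilde H_k(\lk S;\Q)=0$ whenever $k+\hd\Gamma_S\ge n-3$.
\end{enumerate}
\end{defn}
For $n=3$ this is modeled on the absence of essential squares and annuli in Johannson's theory \cite{J}.

We say that $B$ is a \emph{hyperbolic base} if it is equipped with a smooth metric which is locally isometric to an intersection of mutually orthogonal half-spaces in $\HH^n$. The boundary may be empty. We use the following standard facts \cite[Chapter 6]{Da}. The cover $\tB$ is a convex right-angled polyhedron in $\HH^n$, and $B$ is totally aspherical. The reflections $s_v$ in the facets generate the right-angled Coxeter group $W$ of $K$, with fundamental domain $\tB$. Thus $G=W\rtimes\Gamma$ is a cocompact lattice in $\Isom\HH^n$.

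\begin{prop}\label{hypacyl}
A hyperbolic base of dimension $n\ge3$ is acylindrical. If it has no corner point, then $\Gamma$ has no finite orbit in $V$ and no nontrivial abelian normal subgroup.
\end{prop}
\begin{proof}
The group $G$ does not contain $\Z^2$. If $v\ne w$ are not adjacent, then $s_vs_w$ has infinite order. It commutes with $\Gamma_v\cap\Gamma_w$, and with $s_is_j$ for all $i,j\in\lk\{v,w\}$. Hence $\Gamma_v\cap\Gamma_w$ is trivial, and $\lk\{v,w\}$ is a simplex or empty. An indecomposable $S$ contains such a pair. So $\Gamma_S$ is trivial and $\lk S$ is a simplex or empty, which gives (2).

Suppose that $\lk p=\{v,w\}*L$. Then $L$ is a simplex or empty, and it is empty by Lemma \ref{cone}. Moreover $\Gamma_p\subset\Gamma_{\{v,w\}}$ is trivial. So $F_p$ is a compact contractible manifold of dimension at least two with disconnected boundary, which is impossible. This gives (1).

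Now assume that there is no corner point. Then no facet is compact, so every $\Gamma_w$ is infinite. For each $v$ there is $w\notin N[v]$ by Lemma \ref{cone}, and the $\Gamma_w$-orbit of $v$ is infinite. The group $\Gamma$ is not cyclic, since either it contains the infinite subgroups $\Gamma_v$ and $\Gamma_w$ with trivial intersection, or $B$ is closed. A torsion free subgroup of a cocompact hyperbolic lattice with a nontrivial abelian normal subgroup preserves a geodesic and is cyclic. This proves the last assertion.
\end{proof}

\begin{ex}
For each $n$, Charney and Davis \cite{CD} construct a hyperbolic base whose faces are arranged like those of the $n$-cube. It has corner points. Take $P$ trivial, and assign the $i$th coordinate axis of $\Lambda$ to the $i$th pair of opposite faces. This defines a twisted toric manifold.
\end{ex}

\begin{ex}
For each $n\ge3$ there is a closed oriented hyperbolic $n$-manifold with three disjoint two-sided totally geodesic hypersurfaces whose complement is connected; see \cite{Lu}. Cut it along one of them to get $B$. The other two define a surjection from $\Gamma$ to the free group of rank two which is trivial on the boundary groups. So there are bundles $P$ with monodromy group $SL_n(\Z)$ which are trivial on $\partial B$. Any choice of a primitive vector on each boundary component defines a twisted toric manifold.
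\end{ex}

\begin{ex}
Let $n=3$, and let $B$ be totally aspherical. Suppose that all $F_v$ are compact and that $K$ has no chordless $4$-cycle. For indecomposable $S$, the group $\Gamma_S$ is trivial and $\lk S$ is a simplex or empty. The vertex links are cycles of length at least five. Hence $B$ is acylindrical. One such base which is not hyperbolic is $T^2\times[0,1]$ with both boundary tori tiled by hexagons.
\end{ex}

\subsection{Characteristic data}
Let $X$ be a twisted toric manifold over a totally aspherical $B$. The monodromy makes $\Lambda$ a $\Gamma$-module. On the interior of $F_v$, the lift of $\CL$ is a constant sublattice $L_v=\Z u_v$, and $\gamma L_v=L_{\gamma v}$. We call $(\Gamma,K,\Lambda,\{L_v\})$ the \emph{characteristic data} of $X$. An isomorphism of characteristic data consists of an isomorphism $\Gamma'\cong\Gamma$ and equivariant isomorphisms $K'\cong K$ and $\Lambda'\cong\Lambda$ which match the sublattices. Throughout, primes denote the objects attached to a second manifold $X'$.

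For $\sigma\in K$, let $T_\sigma\subset T$ be the subtorus generated by the $u_v$, $v\in\sigma$. By primitivity, it is the direct product of these circles. Then
\begin{equation}\label{model}
X=Y/\Gamma,\qquad Y=(\tB\times T)/\!\sim,
\end{equation}
where the fiber over an interior point of $F_\sigma$ is divided by $T_\sigma$.

\section{Homotopy groups}
Let $B$ be totally aspherical. Let $\g$ be the graded Lie algebra over $\Q$ with generators $e_v$, $v\in V$, of degree one, and relations $[e_v,e_w]=0$ for $w\in N[v]$. Its enveloping algebra is
\[
U=\Q\langle e_v\rangle/(e_v^2,\ e_ve_w+e_we_v\ \text{for adjacent } v,w).
\]
Both are graded by multidegrees $\beta\in\bigoplus_V\Z_{\ge0}$, which count the occurrences of each generator. For $R\subset V$, the subalgebras $\g_R$ and $U_R$ generated by the $e_v$, $v\in R$, are the sums of the components with $\supp\beta\subset R$. If $\g_\beta\neq0$ and $\beta$ has total degree at least two, then $\supp\beta$ is indecomposable, since the Lie algebra of a join is a direct sum.

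Put $M=\bigoplus_v\Z e_v$, and define $\lambda:M\to\Lambda$ by $\lambda(e_v)=u_v$. The group $\Gamma$ acts on $M$ and $\g$ by $\gamma e_v=\pm e_{\gamma v}$, with the signs which make $\lambda$ equivariant. We set
\[
A=\ker\lambda,\qquad \Lambda_0=\lambda(M),\qquad \h=A_\Q\oplus\g_2\oplus\g_3\oplus\cdots .
\]
Thus $\h$ is an invariant ideal of $\g$, and $\g/\h=(\Lambda_0)_\Q$ lies in degree one.

Let $Y_T=ET\times_TY$. We use Milnor's model of $ET$, on which $\Aut(T)$ acts, so that $\Gamma$ acts on the fibration $Y\to Y_T\to BT$.

\begin{prop}\label{pi}
$Y_T$ is simply connected, and there are $\Gamma$-equivariant identifications $\pi_2(Y_T)=M$ and $\pi_*(\Omega Y_T)\otimes\Q=\g$, the latter of Lie algebras. Moreover,
\[
\pi_1(Y)=\Lambda/\Lambda_0,\qquad \pi_2(Y)=A,\qquad \pi_{\ge1}(\Omega Y)\otimes\Q=\h .
\]
\end{prop}
\begin{proof}
Let $Q$ be the order complex of the poset $K$, including the empty simplex, and let $Q_\sigma$ be the order complex of $\{\tau\in K:\tau\supset\sigma\}$. All $F_\sigma$ and $Q_\sigma$ are contractible. By induction on cells, there are maps between $\tB$ and $Q$ which respect these faces and are inverse up to homotopies respecting the faces. So replacing $\tB$ by $Q$ in \eqref{model} does not change the $T$-homotopy type of $Y$. It follows that $Y_T$ is homotopy equivalent to the Davis--Januszkiewicz space
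\[
DJ(K)=\bigcup_{\sigma\in K}(\C P^\infty)^\sigma ;
\]
see \cite[Section 4]{DJ} and \cite[Section 4.3]{BP}. This space is simply connected. Its second homotopy group has a basis $e_v$ given by the isotropy circles over the facets, and the map to $\pi_2(BT)$ is $\lambda$. This description also identifies the action of $\Gamma$.

For a finite flag complex, Panov and Ray \cite[Section 9]{PR} prove that $H_*(\Omega DJ(K);\Q)=U$ and $\pi_*(\Omega DJ(K))\otimes\Q=\g$. The general case follows by taking the direct limit over finite full subcomplexes. The assertions about $Y$ follow from the homotopy exact sequence of the fibration.
\end{proof}

\section{The vanishing theorem}
A \emph{$(\Gamma,\h)$-module} is a graded $\h$-module with a compatible degree preserving action of $\Gamma$. Morphisms preserve degrees. We define $(\Gamma,\g)$-modules in the same way, and write all Lie algebra actions with a dot. In particular, $\g$ is a module by $x\cdot y=[x,y]$. For a $\Q\Gamma$-module $E$, let $E[d]$ denote $E$ placed in degree $d$, with the zero action of the Lie algebra.

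\begin{thm}\label{vanish}
Let $B$ be acylindrical. For every finite-dimensional $\Q\Gamma$-module $E$ and every $d\ge1$,
\[
\Hom_{\Gamma,\h}(E[d],\g)=0,\qquad \Ext^1_{\Gamma,\h}(E[d],\g)=0 .
\]
\end{thm}

We first state the properties of $\g$ which are used in the proof. For $\sigma\in K$, put
\[
Z_\sigma=\{z\in\g: e_s\cdot z=0\ \text{for all } s\in\sigma\}.
\]
For $R\subset V$ and a multidegree $\beta$, define the chain complex
\[
C_p(R,\beta)=\bigoplus_{\sigma\in K,\ \sigma\subset R,\ |\sigma|=p}Z_\sigma\cap\g_\beta\qquad(p\ge0).
\]
Its differential is the simplicial boundary combined with the inclusions $Z_\sigma\subset Z_\tau$ for $\tau\subset\sigma$. The next lemma holds for every flag complex and is proved in Appendix A.

\begin{lem}\label{alg}
\begin{enumerate}
\item Suppose that $\supp\beta\not\subset N[s]$. If $y\in\g_\beta$ and $e_s\cdot y=0$, then $y\in e_s\cdot\g$. If in addition $s\notin\supp\beta$, then $y=0$.
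\item Let $\sigma\in K$, and let $y_s\in e_s\cdot\g$, $s\in\sigma$, satisfy $e_s\cdot y_t+e_t\cdot y_s=0$ for all $s,t\in\sigma$. Then there is $z\in\g$ with $y_s=e_s\cdot z$ for all $s\in\sigma$.
\item If $\g_{N[s]}$ has a nonzero central element of degree at least two, then $\lk s$ is a suspension.
\item If $S=\supp\beta$ is indecomposable, then $H_p(C(S,\beta))=0$ for $p\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{vanish}]
\emph{Step 1: from $\h$ to $\g$.} By the Poincar\'e--Birkhoff--Witt theorem, $U$ is free over the enveloping algebra $U\h$. Its rank is finite, because $\g/\h$ is finite-dimensional and of odd degree. Shapiro's lemma gives
\[
\Ext^k_{\Gamma,\h}(E[d],\g)=\Ext^k_{\Gamma,\g}(U\otimes_{U\h}E[d],\g).
\]
The induced module is finite-dimensional. Its filtration by degree has quotients of the form $E'[d']$ with $d'\ge d$. It is therefore enough to prove that $\Ext^k_{\Gamma,\g}(E[d],\g)=0$ for $k=0,1$, all $E$, and all $d\ge1$.

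\emph{Step 2: local splittings.} Let $0\to\g\to J\to E[d]\to0$ be an extension of $(\Gamma,\g)$-modules. Let $\CA$ be the set of linear sections $\alpha:E\to J_d$, and put
\[
\CA_\sigma=\{\alpha\in\CA: e_s\cdot\alpha(E)=0\ \text{for all } s\in\sigma\}.
\]
We claim that $\CA_\sigma\ne\emptyset$ for each $\sigma\in K$.

Take $x\in J_d$ and $s\in V$. Then $y=e_s\cdot x$ lies in $\g_{d+1}$, and $e_s\cdot y=0$. Write $y=y'+y''$, where $y'$ is the sum of the components supported in $N[s]$. For $t$ adjacent to $s$, we have
\[
e_t\cdot y=-e_s\cdot(e_t\cdot x)\in e_s\cdot\g .
\]
Since $e_s$ is central in $\g_{N[s]}$, an element of $e_s\cdot\g$ has no component supported in $N[s]$. Hence $e_t\cdot y'=0$. So $y'$ is central in $\g_{N[s]}$, and $y'=0$ by Lemma \ref{alg} (3) and Definition \ref{acyl} (1). Now Lemma \ref{alg} (1) gives $e_s\cdot x\in e_s\cdot\g$. By Lemma \ref{alg} (2), there is $z\in\g_d$ such that $e_s\cdot(x-z)=0$ for all $s\in\sigma$. Applying this to lifts of a basis of $E$ proves the claim.

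\emph{Step 3: the obstruction.} Triangulate $B$ compatibly with its strata, and lift the triangulation to $\tB$. We call its simplices cells, to distinguish them from those of $K$. For a cell $c$, let $\sigma(c)=\{v:c\subset F_v\}$. Consider the complex of finitely supported cochains
\[
\CC^b=\bigoplus_{\dim c=b}Z_{\sigma(c)}\cap\g_d .
\]
Its differential is the simplicial coboundary. This is defined because $Z_{\sigma(c)}\subset Z_{\sigma(c')}$ for $c\subset c'$. The group $\Gamma$ permutes the cells freely with finitely many orbits. Hence $\CC$ is a bounded complex of free $\Q\Gamma$-modules, and $E^*\otimes_\Gamma\CC$ is the complex of equivariant cochains whose value on $c$ lies in $\Hom(E,Z_{\sigma(c)}\cap\g_d)$.

Choose $\alpha_x\in\CA_{\sigma(x)}$ equivariantly for the $0$-cells $x$. The differences along the $1$-cells form a $1$-cocycle of $E^*\otimes_\Gamma\CC$. If it is a coboundary, we can change the $\alpha_x$ inside $\CA_{\sigma(x)}$ so that they are all equal. Their common value is $\Gamma$-invariant and is annihilated by every $e_v$, so the extension splits. Also, a morphism $E[d]\to\g$ is a constant $0$-cocycle. It remains to prove that
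\begin{equation}\label{goal}
H^k(E^*\otimes_\Gamma\CC)=0\qquad(k=0,1).
\end{equation}

\emph{Step 4: Poincar\'e duality.} The complex $\CC$ is the direct sum of its parts $\CC_\beta$ of multidegree $\beta$, and $\Gamma$ permutes them. Filter $\CC_\beta$ by $|\sigma(c)|$. The graded pieces are the direct sums of the complexes
\[
C_c^*(F_\sigma,\partial F_\sigma;\Q)\otimes(Z_\sigma\cap\g_\beta)
\]
with $|\sigma|$ fixed. Since $F_\sigma$ is a contractible manifold, $H^*_c(F_\sigma,\partial F_\sigma;\Q)$ is $\Q$, in degree $n-|\sigma|$. Orient $F_\sigma$ by an orientation of $\tB$ and an ordering of $\sigma$. Then the connecting homomorphisms are those of the simplicial boundary of $K$, and we obtain
\[
H^{n-p}(\CC_\beta)\cong H_p(C(V,\beta)).
\]

If $d=1$, then $\g_\beta=\Q e_i$ for some $i$. It lies in $Z_\sigma$ exactly when $\sigma\subset N[i]$. So $C(V,\beta)$ is the augmented chain complex of a cone, and it is acyclic.

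If $d\ge2$, we may assume that $S=\supp\beta$ is indecomposable. By Lemma \ref{alg} (1), $Z_\sigma\cap\g_\beta=0$ unless $\sigma\subset S\cup\lk S$, and the vertices of $\lk S$ impose no condition on $\g_\beta$. Since $K$ is flag, $C(V,\beta)$ is the tensor product of $C(S,\beta)$ and the augmented chain complex of $\lk S$, graded by the number of vertices. By Lemma \ref{alg} (4), $H^{n-p}(\CC_\beta)$ is a direct sum of copies of
\begin{equation}\label{links}
\widetilde H_{p-1}(\lk S;\Q)\quad\text{and}\quad\widetilde H_{p-2}(\lk S;\Q).
\end{equation}

Finally, we use the universal coefficient spectral sequence
\[
H_a\bigl(\Gamma;E^*\otimes H^{n-p}(\CC)\bigr)\ \Longrightarrow\ H^{n-p-a}(E^*\otimes_\Gamma\CC).
\]
By Shapiro's lemma, the left side is a direct sum of groups $H_a(\Gamma_\beta;E^*\otimes H^{n-p}(\CC_\beta))$, where $\Gamma_\beta\subset\Gamma_S$ is the stabilizer of $\beta$. The terms which matter for \eqref{goal} have $a+p\ge n-1$. Such a term is zero if $a>\hd\Gamma_S$. Otherwise $(p-2)+\hd\Gamma_S\ge n-3$, and both groups \eqref{links} are zero by Definition \ref{acyl} (2). This proves \eqref{goal}.
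\end{proof}

\section{The classification theorems}
In this section $X$ and $X'$ are twisted toric manifolds over $B$ and $B'$, associated with arbitrary principal $SL_n(\Z)$-bundles $P$ and $P'$.

\subsection{Acylindrical bases}
\begin{thm}\label{main}
Let $B$ be acylindrical with a corner point, and let $B'$ be totally aspherical. Then $X$ and $X'$ are homotopy equivalent if and only if their characteristic data are isomorphic.
\end{thm}

The main step is the following proposition, which we also need when there is no corner point.

\begin{prop}\label{recover}
Let $B$ be acylindrical and $B'$ totally aspherical. Suppose that $B$ has a corner point or that $\Gamma$ has no finite orbit in $V$. Let $\tilde f:Y'\to Y$ be a homotopy equivalence which is equivariant for an identification $\Gamma'=\Gamma$. Then there are an equivariant identification $K'=K$ and an equivariant isomorphism $\Phi:M'\to M$ which extends $\tilde f_*:A'\to A$ and satisfies $\Phi(e'_v)=\pm e_v$ for all $v$.
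\end{prop}
\begin{proof}
By Proposition \ref{pi}, $\tilde f$ identifies $\h'$ with $\h$ and $A'$ with $A$. It also shows that $\Lambda'_0$ and $\Lambda_0$ have the same rank. Put $E=(\Lambda_0')_\Q$. We have an exact sequence of $(\Gamma,\h)$-modules
\[
0\to\h\to\g'\to E[1]\to0 .
\]
By Theorem \ref{vanish}, the inclusion $\h\to\g$ extends to a morphism $\Phi:\g'\to\g$ of $(\Gamma,\h)$-modules.

We show that $\Phi$ is an isomorphism of Lie algebras. For $x\in\g'$, the elements $x$ and $\Phi x$ induce the same derivation of $\h$. By the Jacobi identity, $[\Phi x,\Phi y]-\Phi[x,y]$ commutes with $\h$. This expression is equivariant, and it is zero if $x$ or $y$ lies in $\h$. So it defines a morphism $(E\otimes E)[2]\to\g$, which is zero by Theorem \ref{vanish}. Thus $\Phi$ preserves brackets. Its kernel is an ideal which meets $\h$ trivially, so it is central and lies in degree one. Since $K'$ is not a cone, the kernel is zero. Since $\h$ has the same finite codimension in $\g'$ and $\g$, the map $\Phi$ is bijective.

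For $x=\sum x_ve_v$, we have $[x,x]=0$ if and only if $x_vx_w=0$ for all non-adjacent $v\ne w$. Hence the maximal linear subspaces of $\{x\in\g_1:[x,x]=0\}$ are the coordinate subspaces of the maximal simplices of $K$. By Lemma \ref{cone} (2), their minimal nonzero intersections are the lines $\Q e_v$. The same holds for $\g'$. So $\Phi$ induces an equivariant bijection $V'\to V$, which preserves adjacency and non-adjacency. It identifies the flag complexes $K'$ and $K$, and $\Phi(e'_v)=\kappa_ve_v$ with $\kappa_v\in\Q\setminus\{0\}$.

We claim that each $u_v$ is an integral combination of the $u_w$, $w\ne v$. If $B$ has a corner point, this follows from Lemma \ref{cone} (3). Otherwise, choose a finite set $V_0$ whose vectors generate $\Lambda_0$. As the orbit of $v$ is infinite, some translate of $V_0$ misses $v$, and its vectors also generate $\Lambda_0$. This proves the claim. It says that the $v$th coordinates of the elements of $A$ fill out $\Z$. The same holds for $A'$. Since $\Phi(A')=A$, we get $\kappa_v\Z=\Z$.
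\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:X'\to X$ be a homotopy equivalence. The Euler characteristic of a twisted toric manifold is the number of corner points \cite[Corollary 6.8]{Y1}, so $B'$ also has one. Then $\lambda$ and $\lambda'$ are surjective, and $Y$ and $Y'$ are the universal covers. Apply Proposition \ref{recover} to a lift of $f$. The map $\Phi$ induces an equivariant isomorphism $\Lambda'=M'/A'\to M/A=\Lambda$ which sends $u'_v$ to $\pm u_v$.

Conversely, suppose that the characteristic data are identified. The group $\Gamma$ permutes the cells of $\tB$ and $\tB'$ freely, and all faces are contractible. By induction on the orbits of cells, there are equivariant maps between $\tB'$ and $\tB$ which send each face into the corresponding face. In the same way, their composites are homotopic to the identities through such maps. By \eqref{model}, they induce inverse homotopy equivalences between $X'$ and $X$.
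\end{proof}

\subsection{Hyperbolic bases}
\begin{thm}\label{hyp}
Let $B$ and $B'$ be hyperbolic bases of dimension $n\ge3$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ and $X'$ are homotopy equivalent,
\item $X$ and $X'$ are diffeomorphic,
\item their twisted toric structures are isomorphic over an isometry $B'\to B$.
\end{enumerate}
Thus the homotopy types of twisted toric manifolds over hyperbolic bases of dimension $n$ correspond one-to-one to the isometry classes of triples $(B,\Lambda_P,\CL)$ with $\CL$ primitive.
\end{thm}

Without a corner point, $\Phi$ determines only the sublattice $\Lambda_0$. The next lemma recovers the rest of $\Lambda$.

\begin{lem}\label{nocorner}
In Proposition \ref{recover}, suppose that $\Gamma$ has no finite orbit in $V$. Then there is an equivariant isomorphism $\psi:\Lambda'\to\Lambda$ with $\psi(u'_v)=\pm u_v$ for all $v$.
\end{lem}
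\begin{proof}
A finitely generated subgroup of $M$ or of $M\otimes\Q/\Z$ is supported on a finite subset of $V$. Hence
\begin{equation}\label{fg}
\text{every such subgroup which is $\Gamma$-invariant is zero.}
\end{equation}
Let $g:Y'\to Y_T$ be the composite of $\tilde f$ and the inclusion. Take the base point $y_0=[b,0]\in Y'$, where $b$ is interior to $\tB'$, and let $O\cong T'$ be its orbit. These base points form a contractible $\Gamma$-invariant set. So the groups below do not depend on $b$, they carry actions of $\Gamma$, and all natural maps between them are equivariant.

Let $\CE=\pi_2(Y_T,O)$ be the relative homotopy group of the map $g|_O$. It is a central extension
\[
0\to M\to\CE\xrightarrow{\ \partial\ }\Lambda'\to0 .
\]
The commutator is an equivariant map $\bigwedge^2\Lambda'\to M$, so $\CE$ is abelian by \eqref{fg}.

We associate a derivation to each element of $\CE$ (compare \cite{LS}). The map $T'\to\Map(Y',Y_T)$, $t\mapsto g\circ t$, followed by evaluation at $y_0$, is $g|_O$. Passing to homotopy fibers over $Y_T$ gives a homomorphism from $\CE$ to $\pi_1(\Map_*(Y',Y_T),g)$, where $\Map_*$ denotes based maps. A loop of based maps gives a family of loop maps $S^1\times\Omega Y'\to\Omega Y_T$. Inserting the fundamental class of $S^1$ gives a derivation of degree one between the Pontryagin algebras. It preserves spherical classes of positive degree, since $(S^1\times S^k)/(S^1\times *)\simeq S^{k+1}\vee S^k$. We thus obtain derivations $D_x:\h\to\g$ of degree one, additive and equivariant in $x\in\CE$. For $x\in M=\pi_1(\Omega Y_T)$, the family is conjugation by $x$. So $D_x=[x,\,\cdot\,]$ for a suitable orientation of $S^1$.

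The rule $a\cdot x=-(-1)^{\deg a}D_x(a)$ for $a\in\h$ makes $\CE_\Q\oplus\g_2\oplus\g_3\oplus\cdots$ an extension of $\Lambda'_\Q[1]$ by $\g$ as a $(\Gamma,\h)$-module. It splits by Theorem \ref{vanish}, so $\partial$ has an equivariant rational section $\alpha$. Subtracting from $\alpha(\ell)$ any lift of $\ell$ to $\CE$ defines an equivariant homomorphism $\Lambda'\to M\otimes\Q/\Z$. This is zero by \eqref{fg}, so $\alpha(\Lambda')\subset\CE$.

Let $r:\CE\to\pi_2(Y_T,Y)=\pi_2(BT)=\Lambda$ be induced by $\tilde f|_O$, and put $\psi=r\alpha$. Note that $r|_M=\lambda$. Since $O$ is a free orbit, its Borel construction is contractible, and $\pi_2(Y',O)=\pi_2(Y'_{T'})=M'$. So $g$ induces a map $j:M'\to\CE$. It satisfies
\[
j|_{A'}=\tilde f_*,\qquad \partial j=\pm\lambda',\qquad rj=0 .
\]
The map $j-\alpha\partial j:M'\to M$ is an equivariant extension of $\tilde f_*$. Its difference from $\Phi$ factors through $\Lambda'_0$, so it equals $\Phi$ by \eqref{fg}. Applying $r$ gives $\lambda\Phi=\mp\psi\lambda'$. Hence $\psi$ maps $\Lambda'_0$ isomorphically onto $\Lambda_0$, and $\psi(u'_v)=\pm u_v$. By naturality of the boundary maps, the induced map $\Lambda'/\Lambda'_0\to\Lambda/\Lambda_0$ is, up to sign, $\tilde f_*:\pi_1(Y')\to\pi_1(Y)$. So $\psi$ is an isomorphism by the five lemma.
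\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Condition (3) implies (2) by Lemma \ref{smooth}, and (2) implies (1). Let $f:X'\to X$ be a homotopy equivalence. We first show that the characteristic data are isomorphic. Both bases are acylindrical by Proposition \ref{hypacyl}. If one has a corner point, we apply Theorem \ref{main}. If neither has, then by Propositions \ref{hypacyl} and \ref{pi}, $\pi_1(Y)$ is the largest abelian normal subgroup of $\pi_1(X)$, and likewise for $X'$. So $f$ lifts to an equivariant homotopy equivalence $Y'\to Y$, and we apply Proposition \ref{recover} and Lemma \ref{nocorner}.

The identification of $(\Gamma',K')$ with $(\Gamma,K)$ gives an isomorphism of cocompact lattices $W'\rtimes\Gamma'\to W\rtimes\Gamma$ with $s'_v\mapsto s_v$. By Mostow's rigidity theorem \cite{Mo}, it is conjugation by an isometry $h$ of $\HH^n$. Then $h(\tB')$ is a chamber $w\tB$ of $W$, and the reflections in its walls are the $s_v$. Distinct generators of $W$ are not conjugate, as one sees in the abelianization. So $w$ commutes with every $s_v$. Since $K$ is not a cone, $W$ has trivial center, and $w=1$. Thus $h$ is an equivariant isometry $\tB'\to\tB$ with $h(F'_v)=F_v$. Together with the isomorphism $\Lambda'\to\Lambda$, it descends to an isomorphism as in (3).

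Finally, every primitive $\CL$ occurs by Theorem \ref{yoshida}. The required atlas is obtained by using the distances to the nearby facets as the coordinates which define the boundary.
\end{proof}

\begin{cor}
For a hyperbolic base $B$ of dimension $n\ge3$ and a fixed $P$, each homotopy type contains at most $2\,|\Isom B|$ of the classes in Theorem \ref{yoshida}.
\end{cor}
\begin{proof}
$\Aut(P)$ has index at most $2\,|\Isom B|$ in the group of automorphisms of $\Lambda_P$ which cover isometries.
\end{proof}

The next example shows that neither $n\ge3$ in Theorem \ref{hyp} nor acylindricity in Theorem \ref{main} can be omitted.

\begin{ex}
Blow up the $m$th Hirzebruch surface at a fixed point. The result is diffeomorphic to $\C P^2\#2\overline{\C P}{}^2$ for all $m$. Its base is a pentagon, which has a right-angled hyperbolic metric. The largest value of $|\det(u_v,u_w)|$ is an invariant of the characteristic data, and it is unbounded in $m$. So one manifold carries infinitely many non-isomorphic structures. Products with $(S^2)^{n-2}$ have the same property, and their bases are totally aspherical with corner points.
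\end{ex}

\begin{rem}
We do not assert that a given homotopy equivalence is homotopic to an isomorphism of twisted toric structures.
\end{rem}

\appendix
\section{The adjoint module}
Here we prove Lemma \ref{alg}. Let $K$ be any flag complex and $W$ its right-angled Coxeter group, whose generators we identify with the vertices. For $R\subset V$, let $W_R$ be the subgroup generated by $R$. Two reduced words for $w\in W$ differ by exchanges of commuting letters, and such exchanges bring two equal letters together in any non-reduced word \cite[Section 3.4]{Da}. Hence each $w$ defines a monomial $e_w\in U$ up to sign, and these monomials form a basis. We have $e_xe_y=\pm e_{xy}$ if the lengths add, and $e_xe_y=0$ otherwise. In particular, for $R'\subset R$, the algebra $U_R$ is free over $U_{R'}$ on either side, with a basis indexed by the shortest coset representatives.

We write $U^{\ad}$ for $U$ with the adjoint action. By symmetrization in the Poincar\'e--Birkhoff--Witt theorem, $\g$ is a direct summand of $U^{\ad}$ as a multigraded module. The symbol $\langle\delta\rangle$ denotes a shift of multidegrees by $\delta$.

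\begin{lem}\label{decomp}
Let $R\subset V$ be finite. As a multigraded $U_R$-module, $U^{\ad}$ is a direct sum of modules
\[
I(R',\delta)=U_R\otimes_{U_{R'}}U_{R'}^{\ad}\langle\delta\rangle,\qquad R'\subset R\cap\lk(\supp\delta).
\]
\end{lem}
\begin{proof}
We use induction on $|R|$, for all $K$ at once. Let $w$ be the shortest element of a double coset $W_RwW_R$. Let $\delta_w$ be the multidegree of $e_w$, and put $R_w=R\cap\lk(\supp\delta_w)$. Distinct generators are not conjugate, and the centralizer of a generator $s$ is $W_{N[s]}$. Since $w$ is shortest, it follows that $R_w=R\cap wRw^{-1}$. By the normal form for double cosets \cite[Section 2.3]{AB}, each element of $W_RwW_R$ is uniquely $xwy$, where $x,y\in W_R$ and $x$ is shortest in $xW_{R_w}$, and the three lengths add. Thus
\[
U=\bigoplus_wU_Re_wU_R,\qquad U_Re_wU_R=\bigoplus_xe_xe_wU_R .
\]

Since $[e_s,e_w]=0$ for $s\in R_w$, the subspace $e_wU_R$ is a $U_{R_w}$-submodule of $U^{\ad}$ isomorphic to $U_R^{\ad}\langle\delta_w\rangle$. The action map
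\[
U_R\otimes_{U_{R_w}}e_wU_R\to U_Re_wU_R
\]
is bijective. Indeed, for $z\in e_wU_R$, the element $e_x\cdot z$ equals $e_xz$ modulo the summands indexed by elements shorter than $x$. If $R_w=R$, this module is $I(R,\delta_w)$. Otherwise, decompose $U_R^{\ad}$ as a $U_{R_w}$-module by the induction hypothesis, and use the transitivity of induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{alg}]
Since $\g$ is a direct summand, we may replace the module $\g$ by $U^{\ad}$ in (1), (2), and (4).

(1) Apply Lemma \ref{decomp} with $R=\{s\}$. The summands with $R'=R$ are supported in $N[s]$. The others are free over $\Q[e_s]/(e_s^2)$, so on them the kernel of $e_s$ is its image. The last assertion follows because every multidegree in the image has $s$ in its support.

(2) The algebra $U_\sigma$ is an exterior algebra. The assertion is that the restriction map
\[
H^1(\g_\sigma;U^{\ad})\to\bigoplus_{s\in\sigma}H^1(\g_{\{s\}};U^{\ad})
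\]
is injective. By Lemma \ref{decomp}, $U^{\ad}$ is a direct sum of shifts of the modules $U_{\sigma\setminus\tau}$, $\tau\subset\sigma$, on which $e_s$ acts by zero for $s\in\tau$ and by multiplication otherwise. By the K\"unneth formula, $H^1$ of this module has a basis indexed by $s\in\tau$. The corresponding cocycle has $y_s$ equal to the top monomial and $y_t=0$ for $t\ne s$. These classes remain independent after restriction.

(3) We may assume that the central element $z$ has a single multidegree, with support $S$. Then $S$ is indecomposable. Choose non-adjacent $i\neq j$ in $S$, and apply Lemma \ref{decomp} with $R=\{i,j\}$.

If $R'\ne R$, no nonzero element of $I(R',\delta)$ is annihilated by both $e_i$ and $e_j$. To see this, write the element as $\sum e_x\otimes y_x$ over the shortest representatives of $W_R/W_{R'}$, and take a longest $x$ with $y_x\ne0$. As $W_R$ is infinite dihedral, there is $t\in R$ such that $tx$ is a longer representative. After applying $e_t$, the coefficient of $e_{tx}$ is $\pm y_x$.

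So $z$ lies in the summands with $R'=R$, and every other vertex of $S$ is adjacent to $i$ and $j$. By indecomposability, $S=\{i,j\}$. By (1), every vertex of $N[s]\setminus S$ is adjacent to $i$ and $j$. Hence $\lk s$ is a suspension.

(4) We may assume that $V=S$. We first show that for $R\subset S$,
\begin{equation}\label{tor}
H_p(C(R,\beta))=\Tor_p^{U_R}(\Q,U^{\ad})_\beta .
\end{equation}
Put $e_\sigma=\prod_{s\in\sigma}e_s$, and consider the complex of right ideals
\[
P_p=\bigoplus_{\sigma\in K,\ \sigma\subset R,\ |\sigma|=p}e_\sigma U_R
\]
with the simplicial differential. The monomial $e_w$ lies in $e_\sigma U_R$ exactly when each vertex of $\sigma$ begins a reduced word for $w$. The possible first letters of $w$ form a simplex, which is nonempty if $w\ne1$. So $P_*$ is a resolution of $\Q$.

We have $e_\sigma U_R\cong\Q e_\sigma\otimes_{U_\sigma}U_R$, and therefore
\[
\Tor_q^{U_R}(e_\sigma U_R,U^{\ad})=\Tor_q^{U_\sigma}(\Q e_\sigma,U^{\ad}).
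\]
Decompose $U^{\ad}$ over $U_\sigma$ by Lemma \ref{decomp}. A summand $I(\tau,\delta)$ which contributes to this group, or to $Z_\sigma$, in multidegree $\beta$ satisfies $S=\sigma\cup\supp\delta$. A vertex of $\tau$ would then be adjacent to all other vertices of $S$. So $\tau=\emptyset$, and the summand is free. It follows that in multidegree $\beta$ the groups with $q>0$ vanish, and the action map identifies the group with $q=0$ with $Z_\sigma$. Hence $(P_*\otimes_{U_R}U^{\ad})_\beta=C(R,\beta)$, and this complex computes the right side of \eqref{tor}.

Now let $R\ne S$. By Lemma \ref{decomp} and Shapiro's lemma, the right side of \eqref{tor} is a direct sum of groups $\Tor_p^{U_{R'}}(\Q,U^{\ad}_{R'}\langle\delta\rangle)_\beta$. If one of them is nonzero, then $S=R'\cup\supp\delta$. Here $\supp\delta\ne\emptyset$, because $R'\ne S$. Since $R'\subset\lk(\supp\delta)$, indecomposability forces $R'=\emptyset$, and then $p=0$. Thus $H_p(C(R,\beta))=0$ for $p\ge1$ and $R\neq S$.

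Finally, fix $v\in S$. There is a short exact sequence
\[
0\to C(N[v]\setminus v,\beta)\to C(N[v],\beta)\oplus C(S\setminus v,\beta)\to C(S,\beta)\to0 .
\]
The first three vertex sets are proper subsets of $S$. The long exact sequence in homology gives (4).
\end{proof}

\section{Smoothness of isomorphisms}
The following local computation is of the same kind as those for global actions in \cite{KK,W}.

\begin{lem}\label{smooth}
An isomorphism of twisted toric structures over a diffeomorphism $B'\to B$ induces a diffeomorphism $X'\to X$.
\end{lem}
\begin{proof}
The induced map $T_{P'}\to T_P$ matches the collapsed subtori, so it descends to a bijection $X'\to X$. In charts it is $(\xi,\theta)\mapsto(\varphi(\xi),g\theta)$ with $g\in GL_n(\Z)$. Work near a point where $\xi_i=0$ exactly for $i\in I$. After renumbering the coordinates of the target, $\varphi_i=\xi_ia_i(\xi)$ for $i\in I$ and $\varphi_i=a_i(\xi)$ for $i\notin I$, where all $a_i$ are smooth and positive. For $i\in I$, the matrix $g$ preserves the $i$th basis vector up to sign. So the $i$th coordinate of the descended map is
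\[
\zeta_i\sqrt{a_i(\mu(z))}\ \prod_{j\notin I}\bigl(z_j/|z_j|\bigr)^{g_{ij}},
\]
where $\zeta_i$ is $z_i$ or $\bar z_i$ for $i\in I$, and $\zeta_i=1$ otherwise. This is smooth. The same argument applies to the inverse.
\end{proof}

\end{document}
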